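\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remarkth}[definition]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^n}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Relative equilibria in hyperbolic space]{Stability of relative equilibria for two and more bodies in the hyperbolic space of any dimension}
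\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for the nonlinear stability of every relative equilibrium of the two-body problem in hyperbolic space. It holds in all dimensions, for all masses and for all analytic attractive potentials, degenerate cases included. For the gravitational potential it is one explicit inequality. We also prove that, for any number $N\geq3$ of gravitating masses, all hyperbolic and all collinear relative equilibria are unstable.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the stability of the rigid motions of point masses that attract each other in the hyperbolic space $\Hn$, $n\ge2$. Its starting point is the work of Garc\'ia-Naranjo, Marrero, P\'erez-Chavela and Rodr\'iguez-Olmos \cite{GMPR} on two gravitating bodies in $\mathcal H^2$. They showed that the elliptic and hyperbolic relative equilibria of \cite{DPS,DPR} are the only ones, and that the hyperbolic ones are unstable. They also showed that the elliptic ones are stable below a critical separation and unstable above it.

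Borisov, Garc\'ia-Naranjo, Mamaev and Montaldi \cite{BGMM} extended the classification to all attractive potentials. They recovered the gravitational stability results from the reduced equations and identified the critical separation as a saddle-node bifurcation; see also \cite{GM}. The closest earlier work is that of Arathoon \cite{Ar}, who classified the relative equilibria of two attracting bodies in $\mathcal H^3$. They are screw motions. For the gravitational potential he obtained their reduced stability from the planar case by a continuity argument, in which the degenerate ones appear as a cusp of the energy-Casimir diagram. These stability analyses rest on the signature of a Hessian, which does not decide a degenerate case.

For $N\geq 3$ bodies the existence theory is well developed. Diacu, Stoica and Zhu \cite{DSZ} extended Moulton's theorem on collinear configurations to hyperbolic space. Zhu \cite{Zhu} computed the Morse index of these configurations and proved that all hyperbolic relative equilibria in $\mathcal H^2$ are collinear. Regarding stability, the hyperbolic relative equilibrium of three equal masses is known to be unstable \cite{DP}. We know of no such result for arbitrary $N$ and arbitrary masses.

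Our first contribution settles the stability question for two bodies. In any dimension, a relative equilibrium is stable modulo isometries if the separation is a strict local minimum of an explicit function of one variable. For analytic potentials the converse also holds (Theorem \ref{T:general}). For the gravitational potential, stability is equivalent to
\begin{equation}\label{E:main}
(\alpha^2-\beta^2)\bigl(\sech 2d_1+\sech 2d_2\bigr)>\alpha^2+\beta^2 .
\end{equation}
Here $\alpha$ and $\beta$ are the speeds of rotation and translation, and $d_i$ is the distance from the $i$th body to the hyperbolic center of mass. In particular, equality in \eqref{E:main} gives instability. For $n\leq3$ and away from equality, \eqref{E:main} is a closed form of the results of \cite{GMPR,Ar}. To our knowledge the results for general potentials, for degenerate relative equilibria and for $n\geq4$ are new. The proof uses two exact identities instead of a Hessian, so the singularities of the reduced space cause no difficulty. We also decide the stronger property of $G_\mu$-stability used in \cite{GMPR}, which never holds for $n\geq3$ (Theorem \ref{T:Gmu}).

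Our second contribution extends the instability theorem of \cite{GMPR} to any number of bodies. For $N\geq3$, any masses and any attractive force that does not grow with distance, all collinear and all hyperbolic relative equilibria in $\Hn$ are unstable (Theorems \ref{T:collinear} and \ref{T:hyperbolic}). The first statement is a curved counterpart of Moeckel's theorem on Euclidean collinear relative equilibria \cite{Mo}. Finally, a gravitational screw motion in $\mathcal H^3$ is unstable whenever $\beta\geq\alpha$, whatever its configuration. Theorem \ref{T:screw} gives a finer bound, and Remark \ref{R:open} says what remains open.

Sections \ref{S:prelim} and \ref{S:form} fix notation and formulate the problem. Section \ref{S:mom} derives the two identities, and Section \ref{S:exist} describes the relative equilibria. Stability is treated in Section \ref{S:two} for two bodies and in Section \ref{S:many} for more. Section \ref{S:intr} states the gravitational results in Riemannian terms. An Appendix contains two standard lemmas.

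\section{Preliminaries}\label{S:prelim}

Let $\R^{n,1}$ be Minkowski space, with product $\ip{\cdot}{\cdot}$ of signature $(-,+,\dots,+)$. We realize $\Hn$ as the future sheet of $\ip xx=-1$. The distance $r$ between $x$ and $y$ satisfies $\cosh r=-\ip xy$. The isometry group $G$ consists of the Lorentz transformations preserving this sheet. It acts properly on $\Hn$, and its Lie algebra $\mathfrak g$ consists of the skew operators on $\R^{n,1}$.

We call $\xi\in\mathfrak g$ a \emph{screw} with speeds $\alpha,\beta\geq0$ if there are orthonormal vectors $e_0,e_1,e_2,e_*$, with $e_0\in\Hn$, such that
\begin{equation}\label{E:screw}
\xi e_0=\beta e_*,\qquad \xi e_*=\beta e_0,\qquad \xi e_1=\alpha e_2,\qquad \xi e_2=-\alpha e_1,
\end{equation}
and $\xi$ vanishes on their orthogonal complement. The vector $e_2$ is omitted if $\alpha=0$, and $e_*$ is omitted if $\beta=0$. A nonzero screw is \emph{elliptic} if $\beta=0$, \emph{hyperbolic} if $\alpha=0$, and \emph{loxodromic} otherwise. If $\beta>0$, its \emph{axis} is the geodesic in the plane of $e_0$ and $e_*$. We write
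\[
\alpha=\omega\cos\theta,\qquad \beta=\omega\sin\theta,\qquad \omega>0,\qquad 0\le\theta\le\pi/2 .
\]

We shall use the following form of the Perron--Frobenius theorem. A real matrix with positive off-diagonal entries has exactly one eigenvalue admitting a positive eigenvector. This eigenvalue is algebraically simple, and it exceeds the real part of every other eigenvalue.

\section{Geometric formulation of the $N$-body problem in $\Hn$}\label{S:form}

Consider masses $m_1,\dots,m_N>0$ at distinct points $x_i\in\Hn$, with mutual distances $r_{ij}$ and potential energy
\[
\cV=\sum_{i<j}m_im_jf(r_{ij}).
\]
Throughout, $f$ is smooth on $(0,\infty)$ and \emph{attractive}, that is, $f'>0$. The \emph{gravitational} potential is $f=-k\coth r$, with $k>0$. Define $F$ by $F(\cosh r)=f(r)$, and let $F'_{ij}>0$ and $F''_{ij}$ be its derivatives at $\cosh r_{ij}$. The equations of motion are
\begin{equation}\label{E:motion}
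\ddot x_i=\sum_{j\neq i}m_jF'_{ij}\,(x_j-\cosh r_{ij}\,x_i)+\ip{\dot x_i}{\dot x_i}x_i .
\end{equation}
They conserve the energy $h$ and the momentum $\mu=\sum m_i\,x_i\wedge\dot x_i$. The stabilizer of $\mu$ in $G$ is denoted by $G_\mu$. A \emph{state} is a collection $z=(x_i,\dot x_i)_{i=1}^N$.

A \emph{relative equilibrium} is a solution of the form $x_i(t)=e^{t\xi}y_i$ with $\xi\in\mathfrak g$. It is elliptic, hyperbolic or loxodromic if $\xi$ can be taken to be a screw of that type. It is \emph{collinear} if the $y_i$ lie on one geodesic.

\begin{definition}
A relative equilibrium $z(t)$ is \emph{stable} if, for each $G$-invariant open set $U$ containing it, all solutions starting sufficiently near $z(0)$ remain in $U$ for all time. Otherwise it is \emph{unstable}. It is \emph{$G_\mu$-stable} \cite{Pa} if the same holds for each $G_\mu$-invariant open set containing it.
\end{definition}

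Clearly $G_\mu$-stability implies stability. By Lemma \ref{L:gram}, stability means that the Gram matrix of the vectors $x_i,\dot x_i$ stays close to its equilibrium value along all nearby solutions. Hence a relative equilibrium that is unstable within a totally geodesic subspace is unstable in $\Hn$.

\section{The momentum and the energy of two bodies}\label{S:mom}

Let $N=2$, and put $r=r_{12}$, $V=m_1m_2f$, $M=m_1+m_2$ and $m=m_1m_2/M$. The \emph{hyperbolic center of mass} of \cite{GMPR} is the point between the bodies whose distances $d_1,d_2$ to them satisfy
\[
d_1+d_2=r,\qquad m_1\sinh 2d_1=m_2\sinh 2d_2=:\zeta .
\]
The numbers $d_i$ and $\zeta$ are increasing analytic functions of $r$. Set $C_i=\cosh 2d_i$ and
\[
A=\sum m_i\cosh^2d_i,\qquad B=\sum m_i\sinh^2d_i,\qquad Z=A+B .
\]
Then $A-B=M$ and $A'=B'=\zeta$. Substituting $m_i=\zeta/\sinh 2d_i$ gives
\begin{equation}\label{E:AB}
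A=\frac{\zeta\sinh r}{2\sinh d_1\sinh d_2},\qquad B=\frac{\zeta\sinh r}{2\cosh d_1\cosh d_2},\qquad AB=m_1m_2\sinh^2r .
\end{equation}

Along a solution let $e_0(t)$ be the center of mass, and let $e_1(t)$ be the unit vector at $e_0(t)$ pointing to $x_1$. With $s_1=d_1$ and $s_2=-d_2$, we have $x_i=\cosh s_i\,e_0+\sinh s_i\,e_1$. The unit tangent to the line of the bodies at $x_i$ is $t_i=\sinh s_i\,e_0+\cosh s_i\,e_1$. Denote by $u/A$ and $w/B$ the components of $\dot e_0$ and $\dot e_1$ orthogonal to the plane of $e_0,e_1$. For certain scalars $v_i$,
\begin{equation}\label{E:vel}
\dot x_i=v_it_i+\cosh s_i\,\frac uA+\sinh s_i\,\frac wB,\qquad
\dot t_i=v_ix_i+\sinh s_i\,\frac uA+\cosh s_i\,\frac wB .
\end{equation}
We have $\dot r=v_1-v_2$, and we put $\tau=m_1v_1+m_2v_2$. The Gram matrix of the state is a continuous function of $r,\dot r,\tau,|u|^2,|w|^2$ and $\ip uw$. Since $\sum m_i\sinh 2s_i=0$,
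\begin{equation}\label{E:muh}
\mu=\tau\,e_0\wedge e_1+e_0\wedge u+e_1\wedge w,\qquad
h=V+\frac{m\dot r^2}2+\frac{\tau^2}{2M}+\frac{|u|^2}{2A}+\frac{|w|^2}{2B}.
\end{equation}

The Minkowski squares of $\mu$ and of $\mu\wedge\mu$ are conserved. Therefore the numbers $a,b\geq0$ determined by
\[
b^2-a^2=|w|^2-|u|^2-\tau^2,\qquad ab=|u\wedge w|
\]
are continuous first integrals. Put $\sigma=|w|^2-b^2$, so that
\begin{equation}\label{E:sigma}
|u|^2=a^2+\sigma-\tau^2,\qquad |w|^2=b^2+\sigma,\qquad \ip uw^2=|u|^2|w|^2-a^2b^2 .
\end{equation}
We have $\sigma\geq0$, for otherwise $|u||w|<ab=|u\wedge w|$. If $\tau=0$ and $u\perp w$, then $a=|u|$, $b=|w|$ and $\sigma=0$. Define the \emph{effective potential}
\begin{equation}\label{E:W}
W_{a,b}(r)=V(r)+\frac{a^2}{2A(r)}+\frac{b^2}{2B(r)} .
\end{equation}

\begin{proposition}\label{P:ident}
Let $\psi(r)=m(C_1-C_2)/Z$ and $\Phi=m\dot r-\psi(r)\tau$. Along every solution,
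\begin{align}
h-W_{a,b}(r)&=\frac{m\dot r^2}2+\frac{\tau^2}2\Bigl(\frac1M-\frac1A\Bigr)+\frac\sigma2\Bigl(\frac1A+\frac1B\Bigr),\label{E:energy}\\
\dot\Phi+W_{a,b}'(r)&=\frac\zeta2\Bigl(\frac{\sigma-\tau^2}{A^2}+\frac\sigma{B^2}\Bigr)-\psi'(r)\,\dot r\,\tau .\label{E:virial}
\end{align}
The three terms on the right of \eqref{E:energy} are nonnegative. For each compact interval $I\subset(0,\infty)$ there is a constant $K$, independent of $a$ and $b$, such that
\begin{equation}\label{E:key}
|\dot\Phi+W_{a,b}'(r)|\leq K\bigl(h-W_{a,b}(r)\bigr)\qquad\text{whenever }r\in I.
\end{equation}
\end{proposition}

\begin{proof}
Formula \eqref{E:energy} follows from \eqref{E:muh} and \eqref{E:sigma}. Its terms are nonnegative because $A>M$ and $\sigma\ge0$. Differentiating $v_i=\ip{\dot x_i}{t_i}$ and using \eqref{E:vel}, we get
\[
m_i\dot v_i=(-1)^iV'+\frac{m_i\sinh 2s_i}2\Bigl(\frac{|u|^2}{A^2}+\frac{|w|^2}{B^2}\Bigr)+m_iC_i\frac{\ip uw}{AB}.
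\]
Hence $\dot\tau=Z\ip uw/(AB)$ and
\[
m\ddot r=-V'+\frac\zeta2\Bigl(\frac{|u|^2}{A^2}+\frac{|w|^2}{B^2}\Bigr)+\psi\dot\tau .
\]
Since $W_{a,b}'=V'-\frac\zeta2(a^2/A^2+b^2/B^2)$, this gives \eqref{E:virial}. On $I$, the right side of \eqref{E:energy} is at least a positive multiple of $\dot r^2+\tau^2+\sigma$, and \eqref{E:key} follows.
\end{proof}

\section{Existence of relative equilibria}\label{S:exist}

We return to arbitrary $N$. The results of this section are essentially known \cite{GMPR,BGMM,Ar,DSZ,ZZ,Zhu}. We prove them in the form and generality needed later.

By \eqref{E:motion}, a relative equilibrium satisfies
\begin{equation}\label{E:A}
\xi^2y_i=\sum_j\cA_{ij}y_j,
\end{equation}
where
\[
\cA_{ij}=m_jF'_{ij}\quad(j\ne i),\qquad
\cA_{ii}=\ip{\xi y_i}{\xi y_i}-\sum_{j\neq i}m_jF'_{ij}\cosh r_{ij}.
\]
The matrix $\cA$ is a curved analogue of the Wintner--Conley matrix \cite{AC}. Its off-diagonal entries are positive, and it is self-adjoint for the mass product $(\eta,\eta')=\sum m_i\eta_i\eta_i'$ on $\R^N$. For $e\in\R^{n,1}$ put $\iota(e)=(\ip e{y_i})_i\in\R^N$. Then $\cA\,\iota(e)=\iota(\xi^2e)$.

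Suppose that $\xi^2e_0=\beta^2e_0$ for some $e_0\in\Hn$. Then $c=-\iota(e_0)$ is a positive eigenvector of $\cA$, so the Perron--Frobenius theorem gives
\begin{equation}\label{E:K}
\cK:=\beta^2-\cA\geq0,\qquad \ker\cK=\R c .
\end{equation}

\begin{proposition}\label{P:hyperplane}
If a relative equilibrium is generated by a screw with $\beta>0$, then the vectors in \eqref{E:screw} can be chosen so that all the $y_i$ are orthogonal to $e_*$.
\end{proposition}

\begin{proof}
Since $\iota(e_*)\in\ker\cK$, there is a number $\gamma$ such that $e_*-\gamma e_0$ is orthogonal to all the $y_i$. This vector is therefore spacelike. A translation along the axis takes $e_*$ to a multiple of it.
\end{proof}

\begin{proposition}\label{P:collinear}
Every collinear relative equilibrium is generated by a nonzero screw and has the form
\begin{equation}\label{E:RE}
x_i(t)=\cosh s_i\,(\cosh\beta t\;e_0+\sinh\beta t\;e_*)+\sinh s_i\,(\cos\alpha t\;e_1+\sin\alpha t\;e_2),
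\end{equation}
with $\sum m_i\sinh 2s_i=0$. Conversely, \eqref{E:RE} is a solution if and only if $(s_i)$ is a critical point of
\begin{equation}\label{E:line}
\sum_{i<j}m_im_jf(|s_i-s_j|)-\frac{\omega^2}2\sum m_i\sinh^2s_i .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi$ be the Lorentzian plane spanned by the $y_i$. Each body has constant speed, so its velocity is orthogonal to the force on it. For an outermost body this force is nonzero and tangent to the line of the bodies. Thus the compression of $\xi$ to $\Pi$ is a skew operator on a plane that kills a nonzero vector. It must vanish, so $\xi\Pi\subset\Pi^\perp$.

By \eqref{E:A}, $\xi^2$ preserves $\Pi$. Since $\iota$ is injective on $\Pi$, the self-adjoint operator $\xi^2|_\Pi$ is diagonalizable over $\R$. It therefore has an orthonormal eigenbasis $e_0\in\Hn$, $e_1$. The vectors $\xi e_0,\xi e_1\in\Pi^\perp$ are mutually orthogonal. If $\beta$ and $\alpha$ are their lengths, then $\xi^2e_0=\beta^2e_0$ and $\xi^2e_1=-\alpha^2e_1$. This gives \eqref{E:screw} on $\Pi+\xi\Pi$, and hence \eqref{E:RE}.

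Now $(\cosh s_i)$ and $(\sinh s_i)$ are independent eigenvectors of $\cA$. By \eqref{E:K} their eigenvalues $\beta^2$ and $-\alpha^2$ are distinct. So $\omega>0$, and the two eigenvectors are orthogonal for the mass product.

For the converse, the covariant acceleration of \eqref{E:RE} is tangent to the line of the bodies, with component $-\omega^2\sinh s_i\cosh s_i$. So \eqref{E:motion} is the critical point equation of \eqref{E:line}.
\end{proof}

Two bodies are always collinear. Up to isometry, their relative equilibria are thus parametrized by the separation $r_0>0$ and the angle $\theta\in[0,\pi/2]$, where only $\theta=0,\pi/2$ occur if $n=2$. In the notation of Section \ref{S:mom} they satisfy
\begin{equation}\label{E:twoRE}
\omega^2=\frac{2V'(r_0)}{\zeta(r_0)},\qquad \dot r=\tau=\sigma=0,\qquad u\perp w,\qquad a=\beta A(r_0),\qquad b=\alpha B(r_0).
\end{equation}

\section{Nonlinear stability for two bodies}\label{S:two}

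Fix a relative equilibrium $z$ as in \eqref{E:twoRE}, and let $W=W_{a,b}$. Then $W'(r_0)=0$ and $h=W(r_0)$.

\subsection{General potentials}

Differentiating $\zeta=m_i\sinh 2d_i$ gives $d_i'=\frac{\zeta'}{2\zeta}\tanh 2d_i$. Since $d_1'+d_2'=1$, we obtain $\zeta'/\zeta=2C_1C_2/\sinh 2r$. At $r_0$ we have
\[
\frac{W''}{V'}=\frac{V''}{V'}-\frac{\zeta'}\zeta+2\zeta\Bigl(\frac{\sin^2\theta}A+\frac{\cos^2\theta}B\Bigr).
\]
By \eqref{E:AB}, the last term equals $2\coth r+2\cos2\theta\,\cosh(d_1-d_2)/\sinh r$. Also $C_1+C_2=2\cosh r\cosh(d_1-d_2)$. Hence $W''(r_0)=2V'D/\sinh 2r_0$, where
\begin{equation}\label{E:D}
D=\sinh r_0\cosh r_0\Bigl(\frac{f''(r_0)}{f'(r_0)}+2\coth r_0\Bigr)+(C_1+C_2)\cos2\theta-C_1C_2 .
\end{equation}

\begin{theorem}\label{T:general}
Let $n\geq2$, and let the masses and the attractive potential be arbitrary.
\begin{enumerate}
\item If $r_0$ is a strict local minimum of $W$, then $z$ is stable.
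\item Suppose that $f$ is analytic near $r_0$, or that some derivative of $W$ of positive order is nonzero at $r_0$. If $r_0$ is not a strict local minimum of $W$, then $z$ is unstable.
\end{enumerate}
In particular, $z$ is stable if $D>0$ and unstable if $D<0$.
\end{theorem}

\begin{proof}
(1) Take $\varepsilon>0$ so small that $W(r)>W(r_0)$ for $0<|r-r_0|\leq\varepsilon$. Consider a sequence of solutions whose initial states tend to $z(0)$. Their energies $h_j$ tend to $W(r_0)$, and their effective potentials $W_j$ tend to $W$ uniformly on $[r_0-\varepsilon,r_0+\varepsilon]$.

For large $j$ we have $W_j(r_0\pm\varepsilon)>h_j$. By \eqref{E:energy}, the separation then stays in this interval. The speeds are bounded, so the solution exists for all time. Moreover $h_j-W_j(r)\leq h_j-\min W_j\to0$, the minimum being taken over the interval. Thus $\dot r,\tau,\sigma\to0$ uniformly in time. Since $\varepsilon$ can be arbitrarily small, also $r\to r_0$ uniformly. By \eqref{E:sigma}, the Gram matrices converge uniformly to that of $z$.

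(2) We use $\Phi$ as a Chetaev function. Fix a compact interval $I$ with $r_0$ in its interior, and let $K$ be as in \eqref{E:key}. Let $\widetilde W=W_{\tilde a,\tilde b}$ be any effective potential, and let $r_1,r_2$ be distinct interior points of $I$. Suppose that $\widetilde W(r_2)<\widetilde W(r_1)$ and that
\begin{equation}\label{E:escape}
\widetilde W'\neq0,\qquad 2K\bigl(\widetilde W(r_1)-\widetilde W\bigr)\leq|\widetilde W'|
\end{equation}
on the closed interval between $r_1$ and $r_2$. We claim that a solution with integrals $\tilde a,\tilde b$ that starts at $r=r_1$ with $\dot r=\tau=\sigma=0$ reaches $r=r_2$.

Its energy is $\widetilde W(r_1)$, so by \eqref{E:energy} it cannot leave the interval through $r_1$. If it never reached $r_2$, it would exist for all $t\geq0$, and $\Phi$ would be bounded by \eqref{E:energy}. But \eqref{E:key} and \eqref{E:escape} give $|\dot\Phi|\geq\frac12\min|\widetilde W'|>0$. This contradiction proves the claim.

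Assume first that some derivative of $W$ is nonzero at $r_0$. Then $W$ decreases strictly as $r$ moves away from $r_0$ on at least one side. On that side, $(W(r_0)-W(r))/|W'(r)|\to0$ as $r\to r_0$. So we can fix $r_2$ there such that \eqref{E:escape} holds, with $\widetilde W=W$, for every $r_1$ strictly between $r_0$ and $r_2$. Start at $r=r_1$ with $\dot r=\tau=0$ and with the same frame and the same vectors $u,w$ as $z(0)$. As $r_1\to r_0$ these states tend to $z(0)$, and all the solutions reach $r_2$.

The remaining case is that $f$ is analytic and $W$ is constant near $r_0$. Multiply $u$ and $w$ by $\sqrt{1+\eta}$, with $\eta>0$. Near $r_0$ the new effective potential is a constant plus $\eta T$, where $T=a^2/(2A)+b^2/(2B)$ has $T'<0$. So \eqref{E:escape} holds with $r_1=r_0$ and some $r_2>r_0$ independent of $\eta$. Letting $\eta\to0$ proves instability.
\end{proof}

\begin{remark}
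The instability of the hyperbolic relative equilibria of two bodies depends on the potential. For $f(r)=r$, $m_1=m_2$ and $\theta=\pi/2$, we find $D=\cosh r_0\,(\cosh r_0-2)$. These motions are therefore stable when $\cosh r_0>2$.
\end{remark}

\subsection{The gravitational potential}

\begin{theorem}\label{T:grav}
For the gravitational potential, any masses and any $n\geq2$, a relative equilibrium of two bodies is stable if and only if \eqref{E:main} holds.
\end{theorem}

\begin{proof}
Here $f''/f'=-2\coth r$, so $D=(C_1+C_2)\cos2\theta-C_1C_2$. Thus \eqref{E:main} says that $D>0$, and only the case $D=0$ remains.

From \eqref{E:AB} we get $Z^2=M^2+4m_1m_2\sinh^2r$ and $\zeta Z=m_1m_2\sinh 2r$. Therefore
\[
W'=\frac{\cosh r}{m_1m_2\sinh^3r}\,\Theta,\qquad
\Theta=k\,m_1^2m_2^2\tanh r-\frac{a^2B^2+b^2A^2}Z .
\]
Use $Z$ as the independent variable, which is possible since $Z'=2\zeta>0$. Then
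\begin{align*}
\tanh^2r&=1-\frac{4m_1m_2}{Z^2-(m_1-m_2)^2},\\
\frac{a^2B^2+b^2A^2}Z&=\frac{a^2+b^2}4\Bigl(Z+\frac{M^2}Z\Bigr)+\frac{M(b^2-a^2)}2 .
\end{align*}
The first function is positive and concave for $Z>M$, so its square root is concave. The second is strictly convex. Hence $\Theta$ is strictly concave in $Z$.

If $D=0$, then $\Theta$ has a double zero at $Z(r_0)$, so $W'<0$ on both sides of $r_0$. Thus $r_0$ is not a local minimum, and Theorem \ref{T:general}(2) applies.
\end{proof}

\subsection{Stability modulo the momentum isotropy group}

Energy methods need not give $G_\mu$-stability when $G_\mu$ is noncompact \cite{PRW}. In our problem the obstruction is always present.

\begin{theorem}\label{T:Gmu}
For any attractive potential, a relative equilibrium of two bodies is $G_\mu$-stable if and only if it is stable, it is elliptic, and $n=2$.
\end{theorem}

\begin{proof}
By \eqref{E:muh}, $\mu=a\,e_0\wedge e_*+b\,e_1\wedge e_2$. If $\beta>0$, let $\Sigma$ be the axis of the screw. If $\beta=0$, let $\Sigma=\Hn\cap\{e_1,e_2\}^\perp$. In both cases $\Sigma$ is a proper totally geodesic subspace preserved by $G_\mu$. Hence $U=\{\operatorname{dist}(x_1,\Sigma)<d_1+1\}$ is a $G_\mu$-invariant neighborhood of $z$.

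Suppose that $\beta>0$ or $n\geq3$. There are relative equilibria with positive translation speed arbitrarily near $z(0)$: take $z$ itself, or increase $\theta$ slightly. Move such a solution by an isometry close to the identity, so that the forward endpoint of its axis is not on the ideal boundary of $\Sigma$. Then $x_1(t)$ converges to that endpoint, and the solution leaves $U$. So $z$ is not $G_\mu$-stable.

Now let $n=2$ and $\beta=0$, and suppose that $z$ is stable. Each bivector $\mu'$ near $\mu$ generates rotations about a unique point $o(\mu')$, which depends continuously and equivariantly on $\mu'$. Take solutions $z_j$ with $z_j(0)\to z(0)$, and arbitrary times $t_j$. By stability, $z_j(t_j)=g_j\tilde z_j$ with $g_j\in G$ and $\tilde z_j\to z(0)$. The momenta $\mu_j$ of $z_j$ and $\tilde\mu_j$ of $\tilde z_j$ both tend to $\mu$, and $g_j\tilde\mu_j=\mu_j$. Thus $g_jo(\tilde\mu_j)=o(\mu_j)$. By properness, a subsequence of $g_j$ converges to some $g\in G_\mu$. Along it $z_j(t_j)\to gz(0)$, which lies in every $G_\mu$-invariant neighborhood of $z$. This proves $G_\mu$-stability.
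\end{proof}

\section{Instability for three or more bodies}\label{S:many}

In this section $N\geq3$, and we assume that $f''\leq0$, as holds for the gravitational potential. Since $F'(\cosh r)=f'(r)/\sinh r$, this implies
\begin{equation}\label{E:decay}
-\frac d{dr}\log F'(\cosh r)\geq\coth r>1,\qquad\text{and in particular }F''<0 .
\end{equation}

\subsection{The reduced spectrum}

By \eqref{E:A}, the span of the vectors $y_i,\xi y_i$ is invariant under $\xi$. To prove instability we may restrict the problem to this span. \emph{We therefore assume that these vectors span $\R^{n,1}$.}

Let $\delta=(\delta_i)$, with $\delta_i\perp y_i$, be a variation of the configuration. We use the mass product $\sum m_i\ip{\delta_i}{\delta_i'}$ on such variations. In the frame moving with $e^{t\xi}$, the linearized equations are
\[
\ddot\delta+2\cJ\dot\delta+\cS\delta=0 .
\]
Here $(\cJ\delta)_i$ is the component of $\xi\delta_i$ orthogonal to $y_i$, so $\cJ$ is skew. The symmetric operator $\cS$ is the Hessian of the augmented potential $\cV-\frac12\sum m_i\ip{\xi y_i}{\xi y_i}$. Differentiating twice along the curves $y_i+\epsilon\delta_i+\frac12\epsilon^2\ip{\delta_i}{\delta_i}y_i+O(\epsilon^3)$ gives its quadratic form:
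\begin{equation}\label{E:Hess}
\cS[\delta]=\sum_{i<j}m_im_jF''_{ij}\,\ell_{ij}^2+\sum_im_i\Bigl\langle\delta_i,\ \xi^2\delta_i-\sum_j\cA_{ij}\delta_j\Bigr\rangle,
\end{equation}
where $\ell_{ij}=\ip{\delta_i}{y_j}+\ip{y_i}{\delta_j}$. The eigenvalues of the linearization are the roots of $\det P(\lambda)$, with
\[
P(\lambda)=\lambda^2+2\lambda\cJ+\cS .
\]

Some of these roots only describe a drift along the group orbit, and they may be positive. The group $G$ acts freely and properly on the open set of states that span $\R^{n,1}$. So the orbit space is a manifold near our relative equilibrium, which becomes an equilibrium there. The linearization preserves the tangent space to the orbit and acts on it as $-\ad_\xi$. Hence the \emph{reduced spectrum}, that of the equilibrium in the orbit space, consists of the roots of $\det P$ with the eigenvalues of $-\ad_\xi$ removed, counting multiplicities. Both collections are symmetric under $\lambda\mapsto-\lambda$. By Lyapunov's theorem, \emph{a reduced eigenvalue off the imaginary axis implies instability.}

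Let $\Pi$ be the span of the $y_i$. In the next two subsections we shall have $\xi\Pi=\Pi^\perp$. The variations then split as $\cT\oplus\cN$, where $\cT$ consists of those with all $\delta_i\in\Pi$, and $\cN=(\Pi^\perp)^N$. By \eqref{E:A} and \eqref{E:Hess}, $\cS$ is block diagonal, with blocks $\cS_\cT$ and $\cS_\cN=\xi^2-\cA$. The operator $\cJ$ interchanges the summands. It acts on $\cT$ by $\Gamma\delta=(\xi\delta_i)$ and on $\cN$ by $-\Gamma^*$. We write $n_-$ for the number of negative eigenvalues.

\begin{lemma}\label{L:count}
Assume that $\xi\Pi=\Pi^\perp$. Let $\cD\subset\cT$ be a subspace on which $\cS$ is negative definite, and such that $\Gamma\cD\perp\ker\cS_\cN$. Then $\det P$ has at least $\dim\cD-n_-(\cS_\cN)$ positive roots, counted with multiplicity.
\end{lemma}

\begin{proof}
Changing the sign of the second block row of $P(\lambda)$ gives a symmetric matrix, with quadratic form
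\[
\lambda^2|\delta|^2+\cS[\delta]-4\lambda(\Gamma\delta,\eta)-\lambda^2|\eta|^2-\cS[\eta],\qquad(\delta,\eta)\in\cT\oplus\cN .
\]
For large $\lambda$ its negative index is $\dim\cN$. Let $\cN_+$ and $\cN_0$ be the positive spectral subspace and the kernel of $\cS_\cN$. The form is negative definite on $\cD\oplus\cN_+$ for $\lambda=0$, and hence for small $\lambda>0$. On $\cN_0$ it equals $-\lambda^2|\eta|^2$, and there are no cross terms between $\cN_0$ and $\cD\oplus\cN_+$. So for small $\lambda>0$ the negative index is at least $\dim\cD+\dim\cN-n_-(\cS_\cN)$. Now apply Lemma \ref{L:inertia}.
\end{proof}

\subsection{Collinear case}

The next lemma adapts an argument of Conley (see \cite{Pac}). For the gravitational potential it underlies the index computed in \cite{Zhu}.

\begin{lemma}\label{L:conley}
For a collinear relative equilibrium \eqref{E:RE}, the second largest eigenvalue of $\cA$ is $-\alpha^2$, and it is simple.
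\end{lemma}

\begin{proof}
Order the bodies so that $s_1<\dots<s_N$, and recall that $c_i=\cosh s_i$. Conjugating $\cA-\beta^2$ by $\operatorname{diag}(c_i)$ gives the operator
\[
(\cL\varphi)_i=\sum_{j\neq i}q_{ij}(\varphi_j-\varphi_i),\qquad q_{ij}=m_jF'_{ij}\,c_j/c_i .
\]
It induces an operator on $\R^N$ modulo constants, which we express in the coordinates $\varphi_{l+1}-\varphi_l$. Its off-diagonal entry in position $(i,l)$ is
\[
\sum_{j>l}(q_{i+1,j}-q_{ij})\quad\text{if }l>i,\qquad\qquad
\sum_{j\leq l}(q_{ij}-q_{i+1,j})\quad\text{if }l<i .
\]
By \eqref{E:decay} and $|\tanh s|<1$, the function $s\mapsto F'(\cosh(s-s_j))/\cosh s$ increases strictly as $s$ approaches $s_j$ from either side. So all these entries are positive.

The eigenvector $(\sinh s_i)$ of $\cA$ corresponds to $\varphi_i=\tanh s_i$, whose differences are positive. By the Perron--Frobenius theorem, its eigenvalue $-\alpha^2-\beta^2$ is the simple, largest eigenvalue of the induced operator.
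\end{proof}

\begin{theorem}\label{T:collinear}
Let $N\geq3$ and $f''\leq0$. For any masses and any $n\geq2$, every collinear relative equilibrium is unstable. Its reduced spectrum contains at least $N-2$ positive real eigenvalues.
\end{theorem}

\begin{proof}
We have $\xi\Pi=\Pi^\perp$ by Proposition \ref{P:collinear}. Elements of $\cT$ have the form $\delta_i=\epsilon_i(\sinh s_i\,e_0+\cosh s_i\,e_1)$. On $\cT$, the form $\cS$ is the Hessian of \eqref{E:line}:
\[
\cS[\delta]=\sum_{i<j}m_im_jf''(r_{ij})(\epsilon_i-\epsilon_j)^2-\omega^2\sum m_i\cosh(2s_i)\,\epsilon_i^2 .
\]
This is negative definite. Moreover,
\[
(\Gamma\delta)_i=\epsilon_i(\alpha\cosh s_i\,e_2+\beta\sinh s_i\,e_*).
\]

If $\alpha>0$, then $\cS_\cN$ acts on the $e_2$-components as $-\alpha^2-\cA$. By Lemma \ref{L:conley}, this block has one negative eigenvalue and its kernel is spanned by $(\sinh s_i)$. If $\beta>0$, then $\cS_\cN$ acts on the $e_*$-components as $\cK\geq0$, with kernel spanned by $(\cosh s_i)$. Orthogonality of $\Gamma\delta$ to either kernel is the same condition, $\sum m_i\sinh(2s_i)\epsilon_i=0$. So Lemma \ref{L:count} applies with $\dim\cD=N-1$.

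If $\alpha>0$, we obtain $N-2$ positive roots. The nonzero eigenvalues of $\ad_\xi$ are then among $\pm\beta\pm i\alpha$, and none is real. If $\alpha=0$, we obtain $N-1$ positive roots. In that case $n=2$, and $\ad_\xi$ has exactly one positive eigenvalue. In both cases at least $N-2$ positive roots belong to the reduced spectrum.
\end{proof}

\subsection{Hyperbolic case}

\begin{theorem}\label{T:hyperbolic}
Let $N\geq3$ and $f''\leq0$. For any masses and any $n\geq2$, every hyperbolic relative equilibrium has a positive real reduced eigenvalue, and is therefore unstable.
\end{theorem}

\begin{proof}
By Proposition \ref{P:hyperplane} and the spanning assumption, $\Pi=e_*^\perp$ and $\xi\Pi=\R e_*$. If $n=2$, the configuration is collinear and Theorem \ref{T:collinear} applies. So let $n\geq3$.

Write $y_i=c_ie_0+p_i$, where $p_i$ lies in $E=\{e_0,e_*\}^\perp$, a Euclidean space of dimension $n-1$. By \eqref{E:A}, $\sum_j\cA_{ij}p_j=0$. Orthogonality of the eigenspaces of $\cA$ gives $\sum m_ic_ip_i=0$.

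Given $v\in E$ and a symmetric operator $L$ on $E$, consider the variation
\[
\delta_i=\chi_ie_0+c_iv+Lp_i,
\]
where $\chi_i$ is determined by the condition $\delta_i\perp y_i$. Then $\xi^2\delta_i-\sum_j\cA_{ij}\delta_j=(\cK\chi)_ie_0-\beta^2c_iv$, so \eqref{E:Hess} becomes
\[
\cS[\delta]=\sum_{i<j}m_im_jF''_{ij}\,\ell_{ij}^2-(\chi,\cK\chi)-\beta^2(c,c)\,|v|^2 .
\]
All three terms are nonpositive, by \eqref{E:decay} and \eqref{E:K}.

Suppose that $\cS[\delta]=0$. Then $v=0$, $\chi=\gamma c$ for some $\gamma\in\R$, and every $\ell_{ij}$ vanishes. So $\delta_i=\widehat Ly_i$, where $\widehat L=\gamma\oplus L$ is self-adjoint on $\Pi=\R e_0\oplus E$. We get $\ip{\widehat Ly_i}{y_j}=0$ for all $i,j$, the case $i=j$ being the tangency condition. Since the $y_i$ span $\Pi$, it follows that $L=0$.

Thus $\cS$ is negative definite on a subspace of $\cT$ of dimension $(n-1)+\frac12n(n-1)$. Here $\cS_\cN=\cK\geq0$ has a one-dimensional kernel. Lemma \ref{L:count} therefore gives at least $(n-1)+\frac12n(n-1)-1$ positive roots. The only positive eigenvalue of $\ad_\xi$ is $\beta$, with multiplicity $n-1$. At least $\frac12n(n-1)-1\geq2$ positive roots remain in the reduced spectrum.
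\end{proof}

\subsection{Screw motions in dimension three}

Sums of squares of eigenvalues were used by Roberts \cite{Ro} to detect instability in the Euclidean plane. In $\mathcal H^3$ the corresponding sum does not depend on the configuration, because $\coth r$ is harmonic.

\begin{theorem}\label{T:screw}
Consider a relative equilibrium of $N\geq3$ gravitating bodies in $\mathcal H^3$, generated by a screw with $\beta>0$. Let $d_i$ be the distance from the $i$th body to the axis. The relative equilibrium is unstable if
\begin{equation}\label{E:screwbound}
\frac{3\beta^2-\alpha^2}{\alpha^2+\beta^2}>\min\Bigl\{\frac{N-3}{N-1},\ \frac1{N(N-1)}\sum_{i=1}^N\sinh^2d_i\Bigr\}.
\end{equation}
In particular, it is unstable if $\beta\geq\alpha$, and also if $N=3$ and $3\beta^2>\alpha^2$.
\end{theorem}

\begin{proof}
By Theorem \ref{T:collinear}, we may assume that the configuration is not collinear. By Proposition \ref{P:hyperplane}, $y_i=c_ie_0+p_i$ with $p_i\in\{e_0,e_*\}^\perp$ and $|p_i|=\sinh d_i$. The vectors $y_i,\xi y_i$ span $\R^{3,1}$. We suppose that the reduced spectrum is purely imaginary, and show that \eqref{E:screwbound} fails.

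The sum of the squares of the roots of $\det P$ is $4\tr\cJ^2-2\tr\cS$. The potential $\cV$ does not contribute to $\tr\cS$, since it is harmonic in each body. Put $\rho_i=\ip{\xi y_i}{\xi y_i}$. The $i$th body contributes $\tr\xi^2-2\rho_i$ to $\tr\cJ^2$. It contributes $\tr\xi^2-4\rho_i$ to $\tr\cS$, this being the Laplacian of $-\frac12\ip{\xi y}{\xi y}$ at $y_i$. So the sum equals $2N\tr\xi^2=4N(\beta^2-\alpha^2)$.

The eigenvalues of $\ad_\xi$ are $0,0,\pm\beta\pm i\alpha$, and their squares add up to $4(\beta^2-\alpha^2)$. Let $\pm i\nu_j$, with $\nu_j>0$, be the nonzero reduced eigenvalues. Then
\[
\sum\nu_j^2=2(N-1)(\alpha^2-\beta^2).
\]

The matrix $P(i\nu)$ is Hermitian for real $\nu$, and negative definite for large $\nu$. On the variations $\delta_i=\eta_ie_*$, its form is that of $\cK-\nu^2$. Apply Lemma \ref{L:inertia} to $-P(i\nu)$. For each $\nu>0$, the number of $\nu_j$ exceeding $\nu$ is at least the number of eigenvalues of $\cK$ exceeding $\nu^2$. Integrating against $2\nu\,d\nu$ gives
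\begin{equation}\label{E:trace}
2(N-1)(\alpha^2-\beta^2)\geq\tr\cK .
\end{equation}

We now bound $\tr\cK$ from below in two ways. Equation \eqref{E:A} reads
\begin{equation}\label{E:row}
\cK_{ii}\,y_i-\sum_{l\neq i}\cA_{il}\,y_l=\omega^2p_i .
\end{equation}
The two coordinates of the $p_i$ form independent eigenvectors of $\cK\geq0$ with eigenvalue $\omega^2$. Hence $\tr\cK\geq2\omega^2$.

For the second bound we work with pairs of bodies, as in the Euclidean equations of \cite{AC}. Subtract the equations \eqref{E:row} for $i$ and $j$, and take the product with the spacelike vector $e=y_i-y_j$. Since $\ip e{y_i}=-\ip e{y_j}=\frac12\ip ee$, we get
\[
\tfrac12\ip ee\,(\cK_{ii}+\cK_{jj}+\cA_{ij}+\cA_{ji})
=\omega^2|p_i-p_j|^2+\sum_{l\neq i,j}m_l(F'_{il}-F'_{jl})(\cosh r_{jl}-\cosh r_{il}).
\]
The last sum is nonnegative because $F'$ decreases. Also $|p_i-p_j|^2\geq\ip ee$. Therefore
\[
\cK_{ii}+\cK_{jj}+\cA_{ij}+\cA_{ji}\geq2\omega^2 .
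\]
The product of \eqref{E:row} with $y_i$ gives
\[
\sum_{l\neq i}\cA_{il}\leq\sum_{l\neq i}\cA_{il}\cosh r_{il}=\cK_{ii}+\omega^2\sinh^2d_i .
\]
Summing the previous inequality over all pairs, we find
\[
N\tr\cK\geq N(N-1)\omega^2-\omega^2\sum\sinh^2d_i .
\]

Finally, $3\beta^2-\alpha^2=\omega^2-2(\alpha^2-\beta^2)$, which is at most $\omega^2-\tr\cK/(N-1)$ by \eqref{E:trace}. The two bounds on $\tr\cK$ show that \eqref{E:screwbound} fails.
\end{proof}

\section{Intrinsic description}\label{S:intr}

The gravitational results can be stated without reference to a model of $\Hn$. In a relative equilibrium of two bodies at distance $r$, the center of mass travels along a geodesic with constant speed $\beta\geq0$. The line of the bodies stays perpendicular to this geodesic and turns, relative to parallel transport, with constant angular speed $\alpha\geq0$. By \eqref{E:twoRE}, these speeds satisfy
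\[
\alpha^2+\beta^2=\frac{2km_1}{\sinh^2r\,\sinh 2d_2}=\frac{2km_2}{\sinh^2r\,\sinh 2d_1}.
\]

\begin{theorem}
Consider $N\geq2$ arbitrary masses in $\Hn$, $n\geq2$, with the gravitational potential.
\begin{enumerate}
\item Every hyperbolic relative equilibrium is unstable.
\item A collinear relative equilibrium is stable if and only if $N=2$ and \eqref{E:main} holds. It is $G_\mu$-stable if and only if, in addition, $n=2$.
\item Let $N=2$. If $3\beta^2\geq\alpha^2$, the motion is unstable at every separation. If $3\beta^2<\alpha^2$, there is a number $r_*>0$, depending only on $\beta/\alpha$ and $m_1/m_2$, such that the motion is stable for $r<r_*$ and unstable for $r\geq r_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (1) and (2) follow from Theorems \ref{T:grav}, \ref{T:Gmu}, \ref{T:collinear} and \ref{T:hyperbolic}, since \eqref{E:main} fails for $\alpha=0$. For (3), note that $\sech 2d_1+\sech 2d_2$ decreases strictly from $2$ to $0$ as $r$ runs over $(0,\infty)$. Also, $\cos2\theta>\frac12$ is equivalent to $3\beta^2<\alpha^2$.
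\end{proof}

For equal masses, \eqref{E:main} becomes $\cosh r<2\cos2\theta$. For $\beta=0$ and $T_i=\tanh d_i$, it becomes $1-T_1^2-T_2^2-3T_1^2T_2^2>0$, which is the condition of \cite{GMPR}.

\begin{remark}\label{R:open}
It is natural to ask whether, for every $N$, all gravitational screw motions in $\mathcal H^3$ with $3\beta^2>\alpha^2$ are unstable. By part (3) above, the constant $3$ could not be increased. We have proved the statement for $N\leq3$ and for all collinear configurations. For $N\geq4$ we have proved it only up to the error term on the right of \eqref{E:screwbound}, which tends to zero with the size of the configuration. By \eqref{E:trace}, the full statement would follow from $\tr\cK\geq(N-1)\omega^2$, an inequality that we have not established.

For two bodies, the only case not decided by Theorem \ref{T:general} is that of a nonanalytic potential for which $W-W(r_0)$ vanishes to infinite order at $r_0$ without having a strict local minimum there.
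\end{remark}

\appendix
\section{Two standard lemmas}

\begin{lemma}\label{L:gram}
The Gram matrices of states $z_j$ converge to the Gram matrix of a state $z$ if and only if $g_jz_j\to z$ for some $g_j\in G$.
\end{lemma}

\begin{proof}
One implication is clear. For the other, move the first body of each $z_j$ to the position $o$ of the first body of $z$. A set of vectors $v$ on which $\ip vo$ and $\ip vv$ are bounded is bounded. So every subsequence of $z_j$ has a further subsequence converging to a state $z'$ with the same Gram matrix as $z$. The spans of $z$ and $z'$ contain the timelike vector $o$, and so are nondegenerate. By Witt's theorem, $z'=gz$ for a Lorentz transformation $g$. It fixes $o$, so $g\in G$. Hence the orbits of the $z_j$ converge to the orbit of $z$ in the orbit space, which is the assertion.
\end{proof}

\begin{lemma}\label{L:inertia}
Let $S(t)$ be a matrix polynomial that is Hermitian for real $t$, with $\det S\not\equiv0$. Suppose that $n_-(S(t_0))\geq n_-(S(t))+p$ for all large $t$. Then $\det S$ has at least $p$ roots in $(t_0,\infty)$, counted with multiplicity.
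\end{lemma}

\begin{proof}
Increasing $t_0$ slightly does not decrease $n_-$, so we may assume that $S(t_0)$ is invertible. The index $n_-$ changes only across roots of $\det S$, and there by at most $\dim\ker S$. This dimension is at most the multiplicity of the root.
\end{proof}

\end{document}
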